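\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sd}{\bigtriangleup}

\title{Short Flips in Graphs Are Hard to Detect}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The distance of the quantum state defined by a graph $G=(V,E)$ is
$$f(G)=\min\left\{|A|+|\{x\in V\setminus A : d_A(x)\text{ is odd}\}| : A\neq\emptyset\right\}.$$
Almost all graphs of order $n$ have $f(G)=(\lambda_0+o(1))n$ with $\lambda_0\approx 0.189$, and no graphs are known to do asymptotically better. We prove that for every $\eps>0$ it is NP-hard, under randomized reductions, to distinguish $f(G)\le n^{\eps}$ from $f(G)\ge(\lambda_0-\eps)n$. Moreover, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm approximates $f$ within a factor $n^{1-\eps}$.
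\end{abstract}

\section{Introduction}
This paper concerns a graph parameter that comes from quantum error correction. Put the sign $+1$ on every vertex of a graph $G$. A vertex may negate its own sign, the signs of its neighbors, or both. The \emph{diagonal distance} $f(G)$ is the least positive number of vertices that can act, once each, so that every sign is restored.

Bohman, Dudek, Frieze and Pikhurko~\cite{BDFP} proved that $f(G_{n,1/2})=(\lambda_0+o(1))n$ asymptotically almost surely. Here $\lambda_0\approx0.189$ is the Gilbert--Varshamov constant, the root in $(0,3/4)$ of
\begin{equation}\label{eq:lambda}
H(\lambda)+\lambda\log_23=1,
\end{equation}
where $H$ is the binary entropy function. Every graph has $f(G)\le n/3+O(1)$ by a result of Rains~\cite{R}. Whether some graphs beat the constant $\lambda_0$ is open, and we do not settle it.

Thus the best graphs known are easy to sample. We ask whether a good graph can be told apart from a bad one, and show that this is hard even at the two extremes.

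\begin{thm}\label{thm:1}
For every $\eps>0$ there are polynomial-time algorithms that turn a $3$-CNF formula $\varphi$ into a graph $G$ of some order $n$ as follows.
\begin{enumerate}[(i)]
\item The first is deterministic. If $\varphi$ is satisfiable then $f(G)\le n^\eps$, and otherwise $f(G)\ge n^{1-\eps}$.
\item The second is randomized. Asymptotically almost surely, if $\varphi$ is satisfiable then $f(G)\le n^\eps$, and otherwise $f(G)\ge(\lambda_0-\eps)n$.
\end{enumerate}
\end{thm}

Since $1\le f(G)\le n$, part (i) determines the exponent of approximability of $f$. There is little room at either end of (ii). With $n^{o(1)}$ in place of $n^\eps$, exhaustive search would decide satisfiability in randomized subexponential time. With a constant above $\lambda_0$, the reduction would produce graphs that beat the Gilbert--Varshamov bound.

Javelle, Mhalla and Perdrix~\cite{JMP} showed that $f$ is NP-hard to approximate within any constant factor; see also Grigorescu, Jha and Samperton~\cite{GJS}. Ostrovsky~\cite{O} obtained hardness within an additive error $cn$ for some $c>0$. We derive Theorem~\ref{thm:1} from a statement about codes. Write $d(C)$ for the least weight of a non-zero word of $C$, with $d(\{0\})=\infty$.

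\begin{thm}\label{thm:2}
For every $\eps>0$ a deterministic polynomial-time algorithm turns a $3$-CNF formula $\varphi$ into a linear code $C\subseteq\F_2^\ell$ such that $d(C)\le\ell^\eps$ if $\varphi$ is satisfiable and $d(C)\ge\ell^{1-\eps}$ otherwise.
\end{thm}

Polynomial hardness for the nearest codeword problem was proved by OpenAI, and Song~\cite{S} raised the factor to $\ell^{1-\eps}$ (see~\cite{G} for an account of both). A very recent preprint of Hair and Sahai~\cite{HS} carries this line of work to the Euclidean shortest vector problem and its relatives. We therefore claim no priority for the statement of Theorem~\ref{thm:2}. Our contributions are Theorem~\ref{thm:1} and a short, independently found proof of Theorem~\ref{thm:2} through an exact local-to-global principle for sets counted modulo~$2$ (Claim~\ref{clm:global}). That proof uses the PCP theorem~\cite{ALMSS}. It adapts the super-assignments of Dinur, Kindler, Raz and Safra~\cite{DKRS}, the lossless condensers of Guruswami, Umans and Vadhan~\cite{GUV}, the sum-check protocol~\cite{LFKN} and proof composition~\cite{AS}.

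It will be convenient to restate $f$ in linear terms. The \emph{weight} of $(x,z)\in\F_2^n\times\F_2^n$ is the number of $i$ with $(x_i,z_i)\neq(0,0)$. A subspace $L$ is \emph{self-dual} if $L=L^\perp$ with respect to the form $x\cdot z'+z\cdot x'$. If $M$ is the adjacency matrix of $G$, then $L=\{(x,Mx)\}$ is self-dual and $d(L)=f(G)$.

Conversely, it is well known that every self-dual $L$ yields, in polynomial time, a graph with $f(G)=d(L)$. Indeed, let $I$ be an information set of the code $\{x:(x,z)\in L\}$. If $(x,z)\in L$, with $x$ zero on $I$ and $z$ zero outside $I$, then $x=0$, and then $z=0$ by orthogonality. So after exchanging $x_i$ and $z_i$ for all $i\notin I$ we have $L=\{(x,Mx)\}$ with $M$ symmetric. Replacing $z_i$ by $z_i+M_{ii}x_i$ clears the diagonal. Neither step changes any weight.

\section{From Codes to Graphs}
Here we deduce Theorem~\ref{thm:1} from Theorem~\ref{thm:2}. We may assume that $\eps<\lambda_0$. Let $C\subseteq\F_2^\ell$ be the code given by Theorem~\ref{thm:2} with $\gamma=\eps/3$ in place of $\eps$. Its construction allows us to take $\ell$ large.

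\subsection{The Deterministic Reduction}
Let $Q$ be the least power of $2$ with $Q\ge4\ell$, and let $n=Q\log_2Q$. Write the Reed--Solomon code of length $Q$ and dimension $Q/2$ over $\F_Q$ in a binary basis, obtaining $Z\subseteq\F_2^n$. The ordinary dual $Z^\perp$ is the dual Reed--Solomon code written in the dual basis. Hence $L_0=Z\times Z^\perp$ is self-dual and $d(L_0)>Q/2\ge2\ell$.

Pad $C$ with zeros to length $n$, and put
$$S=\{0\}\times C,\qquad L=S+(L_0\cap S^\perp).$$
Since $S\subseteq S^\perp$, we have $L^\perp=S^\perp\cap(L_0+S)=L$. A word of $L\setminus S$ differs from a non-zero word of $L_0$ in at most $\ell$ places, so its weight exceeds $\ell$. Therefore the graph of $L$ satisfies
$$\min\{d(C),\ell\}\le f(G)\le d(C).$$
As $\ell\le n=O(\ell\log\ell)$, part (i) follows.

\subsection{The Randomized Reduction}
First we spread out the words of $C$. Let $r=\lceil\ell\log\ell\rceil$ and $n=\ell+r$. Let $p$ be the power of $2$ in $[\ell^{\gamma-1},2\ell^{\gamma-1})$, and let $R$ be an $r\times\ell$ binary matrix whose entries are $1$ independently with probability $p$. Put $C'=\{(c,Rc):c\in C\}$. If $c$ has weight $a$, then the weight of $Rc$ is distributed as $Bin(r,p(a))$, where
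$$p(a)=\frac{1-(1-2p)^a}{2}\le ap.$$
If $\varphi$ is satisfiable, take $c\ne0$ with $a\le\ell^\gamma$. The expected weight of $Rc$ is $O(\ell^{2\gamma}\log\ell)$, so Markov's inequality gives $d(C')\le n^\eps$ asymptotically almost surely. Otherwise every non-zero $c$ has $p(a)\ge(1-e^{-2})/2>0.43$. By Chernoff's bound, the probability that $d(C')<r/3$ is then at most $2^\ell e^{-\Omega(r)}=o(1)$. Note that $r/3>\lambda_0n$.

Now let $S=\{0\}\times C'$. Starting from $L=S$, add uniformly random vectors of $L^\perp\setminus L$ to $L$ until it is self-dual. The distribution of $L/S$ is invariant under the symplectic group of $S^\perp/S$, which is transitive on non-zero vectors. So, with $k=n-\dim S\ge n-\ell$, each vector of $S^\perp\setminus S$ lies in $L$ with probability $(2^k-1)/(4^k-1)\le2^{\ell-n}$. For $\lambda=\lambda_0-\eps$, the expected number of words of weight at most $\lambda n$ in $L\setminus S$ is at most
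$$2^{\ell-n}\sum_{i\le\lambda n}\binom ni3^i\le2^{n(H(\lambda)+\lambda\log_23-1)+\ell}=o(1),$$
by~\eqref{eq:lambda} and $\ell=o(n)$. Thus asymptotically almost surely the graph of $L$ has $\min\{d(C'),\lambda n\}\le f(G)\le d(C')$. This proves part (ii).

\section{Local Sets}
The rest of the paper proves Theorem~\ref{thm:2}. By the PCP theorem~\cite{ALMSS}, there is an absolute constant $\theta>0$ such that, after a deterministic polynomial-time transformation preserving satisfiability, either $\varphi$ is satisfiable or every assignment falsifies at least a $\theta$ fraction of its clauses. Let $m$ be an upper bound on the numbers of variables and of clauses. We take $m$ large, and all asymptotics refer to $m\to\infty$.

Fix integers $\kappa\ge15$ and $\beta\ge1$, to be chosen at the end, and put
$$a=\lceil\log m\rceil,\qquad D=\left\lceil\frac{\log m}{\log a}\right\rceil,\qquad s=\beta D,\qquad\eta=2a^{-3}.$$
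Let $q$ be the least power of $2$ with $q\ge a^\kappa$, let $h$ be the largest power of $2$ with $h\le q/a^{14}$, and let $\F=\F_q$. Then $s=o(a)$, $m\le a^D\le am$, and
\begin{equation}\label{eq:sizes}
q^D=m^{\kappa+o(1)},\qquad q^s=m^{\beta\kappa+o(1)},\qquad h^s=m^{\beta(\kappa-14)+o(1)}.
\end{equation}

\subsection{Views}
The \emph{odd image} of a finite set $S$ under a map is the set of values taken an odd number of times on $S$. Taking odd images respects composition of maps and symmetric difference, and it never increases size.

Let $X$ be the space of $\F$-linear forms in finitely many variables, among them the variables of $\varphi$. A \emph{view} is a subspace $U\subseteq X$. A \emph{point} of $U$ is a linear map $U\to\F$, and the odd image of a set of points on a subspace always refers to restriction. A point of $U$ \emph{violates} a clause if the variables of the clause lie in $U$ and their values falsify it. Here $0$ means false and every other value means true.

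Let $\cU$ be a family of views. A \emph{local set} $z$ on $\cU$ assigns a set $z_U$ of points to each $U\in\cU$, so that for all $U,U'\in\cU$ the sets $z_U$ and $z_{U'}$ have the same odd image on $U\cap U'$. Taking odd images then defines $z_W$ unambiguously for every subspace $W$ of a member of $\cU$, and
\begin{equation}\label{eq:mono}
|z_W|\le|z_{W'}|\quad\text{if }W\subseteq W'.
\end{equation}
Put $\|z\|=\max_U|z_U|$. We call $z$ \emph{legal} if no point of any $z_U$ violates a clause. We call $\cU$ \emph{$K$-sound} if the existence of a non-zero legal local set with $\|z\|\le K$ implies that $\varphi$ is satisfiable.

The legal local sets form a binary linear code, with one coordinate for each point of each member of $\cU$. A satisfying assignment gives a word of weight $|\cU|$, in which every $z_U$ is a single point. So we need a $K$-sound family with far fewer than $K$ views, each having not many more than $K$ points.

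\subsection{Hashing}
Let $\cP$ be the set of polynomials in $\F[Y]$ of degree less than $w=a^4$. The next claim is a variant of the condenser in~\cite{GUV}, arranged so that the hash is a remainder.

\begin{clm}\label{clm:hash}
One can compute monic polynomials $P_\mu\in\F[Y]$ of degree $s$, for $\mu\in\F$, with the following property. If $t\le a^2$ and $S\subseteq\cP^t$ has at most $h^s$ elements, then for uniformly random $\mu$ the odd image of $S$ under coordinatewise reduction modulo $P_\mu$ has expected size at least $(1-\eta)|S|$.
\end{clm}

\begin{proof}
Let $\Phi\in\F[Y]$ be irreducible of degree $w$. In characteristic $2$ it can be found in deterministic polynomial time~\cite{Sh}. For $0\le i<s$ let $\psi_i$ be the remainder of $Y^{h^i}$ modulo $\Phi$, and let $\alpha_{\mu,i}\in\F$ be the unique $h^i$-th root of $\psi_i(\mu)$. Define
$$P_\mu=\prod_{i=0}^{s-1}(Y-\alpha_{\mu,i}).$$
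For $u=\sum_kc_kY^k\in\cP$ put $u^{[i]}=\sum_kc_k^{h^i}\psi_i^k$. This polynomial has degree less than $w^2$, and
\begin{equation}\label{eq:frob}
u^{[i]}\equiv u^{h^i}\pmod\Phi,\qquad u^{[i]}(\mu)=u(\alpha_{\mu,i})^{h^i}.
\end{equation}

Regard $S$ as a set of $t$-tuples over the field $\F[Y]/(\Phi)$. The monomials $u_1^{e_1}\cdots u_t^{e_t}$ with all $e_j<|S|$ span the functions on $S$. Choose $|S|$ of them whose matrix of values is non-singular. Write $e_j=\sum_{i<s}e_{ji}h^i$ with $0\le e_{ji}<h$, and replace each entry of the matrix by the polynomial
$$\prod_{j=1}^t\prod_{i=0}^{s-1}\bigl(u_j^{[i]}\bigr)^{e_{ji}}.$$
By~\eqref{eq:frob} the new determinant $\Delta$ is non-zero modulo $\Phi$. Its degree is at most $|S|tshw^2$.

Suppose that the elements of $S$ have $|S|-k_\mu$ different remainders modulo $P_\mu$. By~\eqref{eq:frob}, elements with the same remainder give equal columns at $Y=\mu$. Hence $(Y-\mu)^{k_\mu}$ divides $\Delta$, and the average of $k_\mu$ is at most
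$$|S|tshw^2/q\le|S|a^{11}h/q\le\eta|S|/2.$$
Finally, at least $|S|-2k_\mu$ remainders occur exactly once.
\end{proof}

\section{Large Views}
We first prove a weaker result. It gives the right number of views, but the views are too large.

\begin{clm}\label{clm:large}
One can construct an $h^s$-sound family of at most $m^{2\kappa+2}$ views, each of dimension at most $a^4$.
\end{clm}

\begin{proof}
Let $X=(\F^a)^{\otimes D}$, and identify the variables of $\varphi$ with distinct standard basis vectors of $X$. Let $e_0,\dots,e_{a-1}$ be the standard basis of $\F^a$. For $0\le j\le D$ and $\sigma\in\F^j$ define a polynomial $\rho_\sigma=\sum_{k<s}\rho_{\sigma,k}Y^k$, with coefficients in $(\F^a)^{\otimes j}$, by
$$\rho_\emptyset=1,\qquad\rho_{\sigma\mu}=\Bigl(\sum_{i=0}^{a-1}Y^{is}\rho_\sigma\otimes e_i\Bigr)\bmod P_\mu.$$
Let $R_\sigma$ be the span of these coefficients. Then $\dim R_\sigma\le s$ and $R_{\sigma\mu}\subseteq R_\sigma\otimes\F^a$.

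Take $\tau\in\F^D$ and a clause, let $T$ be the span of the variables of the clause, and put $U=R_\tau+T$. Let $U_j$ be the smallest subspace of $(\F^a)^{\otimes(D-j)}$ with $U\subseteq(\F^a)^{\otimes j}\otimes U_j$. Thus
$$U_0=U,\qquad U_D=\F,\qquad U_j\subseteq\F^a\otimes U_{j+1}.$$
Each of the $s$ generators of $R_\tau$ lies in $R_{\tau_1\dots\tau_j}\otimes(\F^a)^{\otimes(D-j)}$, so it is a sum of at most $s$ simple tensors across this split. Each variable is a simple tensor. Hence $\dim U_j\le s^2+3\le a^2$. Our family consists of the views
$$W=R_\sigma\otimes\F^a\otimes U_{j+1}\qquad(0\le j<D,\ \sigma\in\F^j)$$
for all such $U$. There are at most $mq^{2D}\le m^{2\kappa+2}$ of them, and each has dimension at most $sa(s^2+3)\le a^4$. The view with $j=0$ contains $U$.

Let $z$ be a non-zero legal local set with $\|z\|\le h^s$. Fix $W$ as above and a basis $v_1,\dots,v_t$ of $U_{j+1}$. A point $y$ of $W$ is determined by the polynomials
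$$\sum_{i<a}\sum_{k<s}y(\rho_{\sigma,k}\otimes e_i\otimes v_l)\,Y^{is+k}\in\cP\qquad(1\le l\le t).$$
The coefficients of their remainders modulo $P_\mu$ are the values $y(\rho_{\sigma\mu,k}\otimes v_l)$. So Claim~\ref{clm:hash} gives a $\mu$ with
$$|z_{R_{\sigma\mu}\otimes U_{j+1}}|\ge(1-\eta)|z_W|.$$
The space $R_{\sigma\mu}\otimes U_{j+1}$ equals $R_{\sigma\mu}$ if $j+1=D$, and otherwise it lies in the view $R_{\sigma\mu}\otimes\F^a\otimes U_{j+2}$. Start from a view with $|z_W|=\|z\|$ and repeat this step, using~\eqref{eq:mono}. We arrive at some $\tau\in\F^D$ with
\begin{equation}\label{eq:tau}
|z_{R_\tau}|\ge(1-\eta)^D\|z\|=(1-o(1))\|z\|.
\end{equation}

Fix this $\tau$. For every clause, each $y\in z_{R_\tau}$ has an odd number of extensions in $z_{R_\tau+T}$, a set of size at most $\|z\|$. By~\eqref{eq:tau}, all but an $o(1)$ fraction of these $y$ have exactly one extension. By averaging, some $y$ has exactly one extension for all but an $o(1)$ fraction of the clauses. Call these clauses good.

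If a variable $x$ occurs in a good clause, then the restriction of the corresponding extension is the only extension of $y$ in $z_{R_\tau+\langle x\rangle}$. So all good clauses containing $x$ give it the same value. Since $z$ is legal, these values satisfy every good clause. Thus some assignment falsifies less than a $\theta$ fraction of the clauses, and $\varphi$ is satisfiable.
\end{proof}

\section{Small Views}
Let $b=\lceil\sqrt a\rceil$. We now shrink the views, at a small cost in soundness.

\begin{clm}\label{clm:shrink}
Let $N\ge m$, $s\le M\le a^4$ and $K\le h^s$. From a $K$-sound family $\cU$ of at most $N$ views of dimension at most $M$, one can construct a $(K/4)$-sound family of at most $N^3$ views of dimension at most $s+2\lceil M/b\rceil$.
\end{clm}

We replace each large view by many small ones. Claims~\ref{clm:resample} and~\ref{clm:global} show that a local set on the small views comes from an actual set of points of the large view. Afterwards we check that these sets fit together.

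\subsection{One List of Forms}
Let $r=\lceil M/b\rceil$, so that $r\ge3$ and $s+r\le w$. Adjoin new variables $c_0,\dots,c_{s-1}$ to $X$, let $\Gamma$ be their span, and put $c=\sum_kc_kY^k$.

Let $B$ be a list of at most $M$ linearly independent forms in $X$. Pad it with zeros to length $br$ and cut it into $b$ consecutive \emph{pieces} of length $r$. Let $u_i$ be the polynomial of degree less than $r$ whose coefficients are the forms in the $i$-th piece. For $\sigma\in(\F\cup\{*\})^b$ put
$$g_\sigma=c+\sum_{i:\,\sigma_i\ne*}\bigl(Y^su_i\bmod P_{\sigma_i}\bigr).$$
For $I\subseteq[b]$, let $V(\sigma,I)=V^B(\sigma,I)$ be the span of the coefficients of $g_\sigma$ and of the $u_i$ with $i\in I$. Write $V(\sigma)=V(\sigma,\emptyset)$. Observe that $V(\sigma,I)$ does not depend on $\sigma_i$ for $i\in I$. Also, $B$ and the coefficients of $g_\sigma$ together form a basis of $V(\sigma,[b])=\Gamma+\langle B\rangle$.

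Let $\cH(B)$ be the family of all $V(\sigma,I)$ with $|I|\le2$. It has at most $b^2(q+1)^b=m^{o(1)}$ members, each of dimension at most $s+2r$. Below, a random $\sigma$ is uniform in $\F^b$.

\begin{clm}\label{clm:resample}
\begin{enumerate}[(i)]
\item If $z$ is a local set on $\cH(B)$ with $\|z\|\le h^s$, then $E|z_{V(\sigma)}|\ge(1-\eta)^b\|z\|$.
\item A non-empty set of at most $h^s$ points of $\Gamma+\langle B\rangle$ has non-empty odd image on $V(\sigma)$ for some $\sigma\in\F^b$.
\end{enumerate}
\end{clm}

\begin{proof}
Let $S$ be a set of at most $h^s$ points of $V(\sigma,I)$, let $i\in I$, and obtain $\sigma'$ by replacing $\sigma_i$ with a random $\mu\in\F$. We show that the odd image of $S$ on $V(\sigma',I\setminus\{i\})$ has expected size at least $(1-\eta)|S|$.

We may assume that $\sigma_i=*$. Split $S$ according to the values of the $u_j$ with $j\in I\setminus\{i\}$. Different parts have disjoint images. Within a part, a point is determined by its value on $g_\sigma+Y^su_i$, which is an element of $\cP$. Its value on $g_{\sigma'}$ is the remainder of that element modulo $P_\mu$. Applying Claim~\ref{clm:hash} to each part gives the bound.

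For (ii), start with $I=[b]$ and apply this step to each coordinate in turn. For (i), start with a view $V(\sigma,I)$ on which $z$ has $\|z\|$ points, and apply the step to the coordinates in $I$. For each other coordinate $i$, pass from the current $V(\sigma)$ to $V(\sigma,\{i\})$ by~\eqref{eq:mono} and apply the step again. In the end every coordinate has been chosen at random exactly once.
\end{proof}

\begin{clm}\label{clm:global}
Let $z$ be a local set on $\cH(B)$ with $k=\|z\|\le h^s/2$. Then there is a set of at most $2k$ points of $\Gamma+\langle B\rangle$ whose odd image on every $V\in\cH(B)$ is $z_V$.
\end{clm}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. For $\sigma\in\F^b$ let $\delta_\sigma=k-|z_{V(\sigma)}|$. By Claim~\ref{clm:resample},
\begin{equation}\label{eq:delta}
E(\delta_\sigma)\le b\eta k.
\end{equation}
Call $y\in z_{V(\sigma)}$ \emph{clean} if it has exactly one extension in $z_{V(\sigma,I)}$ for every $I$ of size $2$. For each $I$ this fails for at most $\delta_\sigma$ points $y$.

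A clean $y$ also has exactly one extension in each $z_{V(\sigma,\{i\})}$. So its extensions agree on common pieces, and they are all restrictions of one point of $\Gamma+\langle B\rangle$. Let $\nu_\sigma$ be the set of points obtained in this way. Then
$$k-b^2\delta_\sigma\le|\nu_\sigma|\le k,$$
and restriction maps $\nu_\sigma$ injectively into $z_{V(\sigma,I)}$ whenever $|I|\le2$.

Suppose that $\sigma$ and $\sigma'$ differ only in coordinate $i$. Both $\nu_\sigma$ and $\nu_{\sigma'}$ inject into $z_{V(\sigma,\{i\})}$. Let $x\in\nu_\sigma$ and $x'\in\nu_{\sigma'}$ have the same image. For $j\ne i$, their restrictions to $V(\sigma,\{i,j\})=V(\sigma',\{i,j\})$ both belong to $z$ and extend the same clean point of $V(\sigma)$, so they are equal. Hence $x=x'$. It follows that $|\nu_\sigma\cup\nu_{\sigma'}|\le k$, and therefore
$$|\nu_\sigma\sd\nu_{\sigma'}|\le b^2(\delta_\sigma+\delta_{\sigma'}).$$

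Now let $\tau$ and $\sigma$ be random and independent, and change $\tau$ into $\sigma$ one coordinate at a time. Every intermediate sequence is uniform, so~\eqref{eq:delta} gives $E|\nu_\tau\sd\nu_\sigma|\le2b^4\eta k$. Fix a $\tau$ for which this bound holds on average over $\sigma$.

Let $z'$ be the symmetric difference of $z$ and the local set formed by the odd images of $\nu_\tau$. The odd image of $\nu_\sigma$ on $V(\sigma)$ is the set of clean points, so
$$E|z'_{V(\sigma)}|\le E\bigl(b^2\delta_\sigma+|\nu_\tau\sd\nu_\sigma|\bigr)\le3b^4\eta k.$$
Since $\|z'\|\le2k\le h^s$, Claim~\ref{clm:resample} applies to $z'$. As $b^4\eta=O(1/a)$, it yields
$$\|z'\|\le3b^4\eta k(1-\eta)^{-b}\le k/2.$$
By induction $z'$ comes from a set $\nu'$ of at most $k$ points, and $\nu_\tau\sd\nu'$ is the set we want.
\end{proof}

\subsection{Many Lists of Forms}
\begin{proof}[Proof of Claim~\ref{clm:shrink}]
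Fix an ordered basis of every intersection $U\cap U'$ with $U,U'\in\cU$. For each $U\in\cU$ choose the following ordered bases of $U$:
\begin{enumerate}[(a)]
\item for each $U'\in\cU$, one that begins with the fixed basis of $U\cap U'$;
\item for each clause whose variables lie in $U$, one that begins with these variables;
\item further bases that connect all of these by elementary moves.
\end{enumerate}
An elementary move swaps two forms, scales a form, or adds a multiple of one form to another. By Gaussian elimination, $O((N+m)M^2)$ bases suffice for each $U$. The new family is the union of $\cH(B)$ over all chosen bases $B$, with the same $\Gamma$ throughout. It has at most $N^2m^{o(1)}\le N^3$ views.

Let $z$ be a non-zero legal local set on this family with $\|z\|\le K/4$. For each chosen basis $B$ of $U$, Claim~\ref{clm:global} gives a set $\nu_B$ of at most $K/2$ points of $\Gamma+U$. Its odd image on $W$ is $z_W$ for every subspace $W$ of a member of $\cH(B)$. We now apply Claim~\ref{clm:resample}(ii) three times, always to a set of size at most $K\le h^s$.

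First, suppose that a chosen basis $B'$ arises from $B$ by a move involving only pieces $i$ and $j$. Then $V^{B'}(\sigma)\subseteq V^B(\sigma,\{i,j\})$. So $\nu_B\sd\nu_{B'}$ has empty odd image on every $V^{B'}(\sigma)$, and $\nu_B=\nu_{B'}$. Thus $\nu_B$ depends only on $U$, and we call it $\nu_U$.

Second, let $B_0$ be the fixed basis of $U\cap U'$, and let $B$ be the basis in (a) that begins with it. For some $j$, the pieces of $B_0$ before the $j$-th equal those of $B$, the $j$-th is a truncation of that of $B$, and the later ones are zero. Hence $V^{B_0}(\sigma)\subseteq V^B(\sigma',\{j\})$, where $\sigma'$ is $\sigma$ with $*$ in positions $j,\dots,b$. So the odd image of $\nu_U$ on $V^{B_0}(\sigma)$ is $z_{V^{B_0}(\sigma)}$, and the same holds for $\nu_{U'}$. Consequently $\nu_U$ and $\nu_{U'}$ have the same odd image on $\Gamma+(U\cap U')$.

Third, take a clause whose variables lie in $U$, and its basis $B$ from (b). These variables lie in the first piece. Let $\nu'$ be the set of points of $\nu_U$ that violate the clause. The odd image of $\nu'$ on $V^B(\sigma,\{1\})$ consists of the points of $z$ on that view which violate the clause, so it is empty. Its odd image on $V^B(\sigma)$ is then empty too, for every $\sigma$. Hence $\nu'=\emptyset$.

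Since $z$ is non-zero, some $\nu_U$ contains a point. Let $x_0$ be the restriction of that point to $\Gamma$, and put
$$y_U=\{x|_U:x\in\nu_U,\ x|_\Gamma=x_0\}\qquad(U\in\cU).$$
By the above, $y$ is a non-zero legal local set on $\cU$ with $\|y\|\le K$. Therefore $\varphi$ is satisfiable.
\end{proof}

\subsection{The Code}
We can now finish the proof of Theorem~\ref{thm:2}. Start from the family of Claim~\ref{clm:large}, with $M=a^4$, and apply Claim~\ref{clm:shrink} eight times. Each round replaces $M$ by $s+2\lceil M/b\rceil\le s+2+2M/\sqrt a$. We obtain an $(h^s/4^8)$-sound family of views of dimension at most $(1+o(1))s$. It has at most $m^A$ members, where
$$A=3^8(2\kappa+2)$$
does not depend on $\beta$.

Let $C$ be the code of legal local sets on this family. By~\eqref{eq:sizes} its length is at most $\ell=m^{A+\beta\kappa+1}$, and we pad it with zeros to length exactly $\ell$. All the views, their points and the parity checks of $C$ can be listed in time polynomial in $m$.

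If $\varphi$ is satisfiable, extend a satisfying assignment by zeros and restrict it to each view. This gives $d(C)\le m^A$. Otherwise soundness and~\eqref{eq:sizes} give
$$d(C)>h^s/4^8\ge m^{\beta(\kappa-14)-1}.$$
Choose $\kappa\ge\max\{15,28/\eps\}$, and then $\beta$ large in terms of $\kappa$ and $\eps$. The first bound is then at most $\ell^\eps$ and the second is at least $\ell^{1-\eps}$. This proves Theorem~\ref{thm:2}, and with it Theorem~\ref{thm:1}.

\end{document}
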